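\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\xh}{\hat{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title[Radial Symmetry on Shells of Arbitrary Width]{Radial Symmetry and Symmetry Breaking on Shells of Arbitrary Width in the Landau-de Gennes Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Landau-de Gennes energy on a spherical shell with radial Dirichlet data. We show that the radial-hedgehog is the only global minimizer (i) when the ratio of the radii is at most $3$, for every elastic constant and every temperature below the supercooling temperature, and (ii) when the inner radius exceeds a universal multiple of the biaxial correlation length, for every outer radius and every temperature up to and including the nematic-isotropic transition. The length scale in (ii) is optimal: in the low-temperature limit there is a sharp threshold, on this scale, below which minimizers on thick shells are not radially symmetric.
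\end{abstract}

\maketitle

\section{Introduction}

The rod-like molecules of a nematic liquid crystal flow as in a liquid, but share locally preferred orientations. The Landau-de Gennes theory records this order in a symmetric traceless matrix $Q$~\cite{dg}. Its simplest non-constant equilibrium in three dimensions is the radial-hedgehog, in which the preferred direction is radial and the degree of order depends only on the distance from the centre.

The radial-hedgehog is the counterpart of the degree-one Ginzburg-Landau vortex. That vortex is energy-minimizing in the whole space~\cite{mironescu,mp} and, by recent work of Chen, Liu, Wei and Yang~\cite{clwy} and of Ignat and Nguyen~\cite{in}, in every ball. For thin planar annuli, see~\cite{gb}. Tensors behave differently, because they can become biaxial. The hedgehog with an isotropic core is locally stable near the supercooling temperature and unstable at low temperatures~\cite{gm,insz}. Among unit-norm tensors on a ball, minimizers of the Dirichlet energy are only axially symmetric~\cite{dsz}.

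In this paper the core is removed. We work on the shell
\[
\Omega:=\{x\in\Rr^3\colon 1<|x|<R\},
\]
with radial data on both boundary spheres; see~\cite{qwz} for a numerical study of nematic shells. The problem, stated as~\eqref{LG} in Section~\ref{sec:prelim}, depends on $R$, on a dimensionless elastic constant $\bar L$ and on a reduced temperature $t$, which increases on cooling. The nematic-isotropic transition is at $t=-1$ and the supercooling temperature is $t=0$. We set
\begin{equation}\label{mu}
h_+:=\frac{3+\sqrt{9+8t}}{4}\ge1,\qquad \mu:=\frac{h_+}{\bar L}.
\end{equation}
Up to a numerical factor, $\sqrt\mu$ is the inner radius in units of the biaxial correlation length.

The closest earlier work, and to our knowledge the best available on this problem, is that of Canevari, Ramaswamy and Majumdar~\cite{crm}. They take $\bar L=1$. Their two theorems state that the hedgehog is the unique minimizer
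\begin{itemize}
\item[(a)] for all $t\ge0$, if $R$ is below an explicit bound, whose value is about $2.20$;
\item[(b)] for all $R>1$, if $t$ is sufficiently large.
\end{itemize}
We improve both. In Section~\ref{sec:thin} we enlarge the range in (a), and limit how much further it can be enlarged.

\begin{theor}\label{th:1}
Let $1<R\le3$. For all $t\ge0$ and $\bar L>0$, the radial-hedgehog is the unique global minimizer of~\eqref{LG}. This becomes false if $3$ is replaced by any number larger than $\exp(2\pi/\sqrt{15})\approx5.06$.
\end{theor}

Our main result, proved in Section~\ref{sec:thick}, requires neither a thin shell nor a low temperature.

\begin{theor}\label{th:2}
There is a universal constant $\Lambda$ such that, for every $R>1$, every $t\ge-1$ and every $\bar L>0$ with $\mu\ge\Lambda$, the radial-hedgehog is the unique global minimizer of~\eqref{LG}.
\end{theor}

The case $\bar L=1$ is (b). When $\bar L\le1/\Lambda$, the theorem covers all widths and all temperatures at which the nematic phase minimizes the bulk energy. For small $\bar L$ and fixed $t$, the results of~\cite{mz} give convergence of minimizers to the hedgehog on a fixed shell. Theorem~\ref{th:2} gives equality, uniformly in $R$ and $t$.

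In Section~\ref{sec:threshold} we show that $\mu$ is the right parameter.

\begin{theor}\label{th:3}
There is a constant $\Lambda_*\in(0,\Lambda]$ with the following property. For each $\beta>0$ there exists $t_\beta$ such that, for $t\ge t_\beta$:
\begin{itemize}
\item[(i)] if $\mu\ge\Lambda_*+\beta$, the radial-hedgehog is the unique global minimizer for every $R>1$;
\item[(ii)] if $\mu\le\Lambda_*-\beta$, then for all sufficiently large $R$ no global minimizer is radially symmetric.
\end{itemize}
\end{theor}

Our proofs do not use (a) or (b). This matters for (b), because the last step of its proof in~\cite{crm} appears to contain a sign error. With $H$ the hedgehog and $V=Q-H$, the term $+(H\cdot V)|V|^2$ has to be bounded below by a negative multiple of $(2H\cdot V+|V|^2)^2$, but the inequality given there is for $-(H\cdot V)|V|^2$. The required one fails whenever $|Q|=|H|$ and $Q\ne H$. Theorem~\ref{th:2} therefore also supplies a proof of (b).

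As in~\cite{mironescu,insz,crm}, we begin by dividing a competitor by the hedgehog profile. For Theorem~\ref{th:1} we combine the resulting identity with new sub-solutions and a weighted Hardy inequality. The difficulty in Theorem~\ref{th:2} is that a competitor might pay a fixed price near the inner sphere and recover it over a very long range of radii. We rule this out in three steps. First, we prove an energy inequality on a single sphere that requires only $L^2$-closeness to the hedgehog. Second, we deduce that on a ball of any size one can save at most $C\mu^{-1/2}$ relative to the harmonic hedgehog. Third, we show that the same bound holds on the outer part of a shell, whatever the values on its inner boundary. A minimizer must then stay close to the hedgehog on every sphere, where the first inequality applies. Theorem~\ref{th:3} comes from a change of radial variable that compares shells with different parameters.

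The constant $\Lambda$ is obtained by compactness and is not explicit. In particular, we do not settle all pairs $(R,t)$ when $\bar L=1$.

\section{Preliminaries}\label{sec:prelim}

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices, with $|Q|^2=\tr Q^2$. The physical energy density is
\[
\frac L2|\nabla Q|^2+\frac A2\tr Q^2-\frac B3\tr Q^3+\frac C4(\tr Q^2)^2,\qquad L,B,C>0.
\]
If the inner radius is $a$, set $t:=-27AC/B^2$, $\bar L:=27CL/(2B^2a^2)$ and $s_+:=Bh_+/(3C)$, so that $\mu=2Bs_+a^2/(9L)$. We always assume $t\ge-1$. Measure lengths in units of $a$ and tensors in units of $\sqrt{2/3}\,s_+$. Up to additive and multiplicative constants, the energy becomes
\[
I[Q]=\int_\Omega\frac12|\nabla Q|^2+\frac1{\bar L}\Big[\frac t8(1-|Q|^2)^2+\frac{h_+}8\big(1+3|Q|^4-4\sqrt6\tr Q^3\big)\Big]\dd x .
\]
For $\bar L=1$ this is the functional of~\cite{crm}. Write $r=|x|$, $\xh=x/r$ and
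\[
Q_b:=\sqrt{\tfrac32}\big(\xh\otimes\xh-\tfrac13\mathrm{Id}\big),\qquad \Nn:=Q_b(S^2).
\]
We study the problem
\begin{equation}\label{LG}\tag{LG}
\min_{Q\in\mathcal A}I[Q],\qquad \mathcal A:=\{Q\in W^{1,2}(\Omega;S_0)\colon Q=Q_b\text{ on }\partial\Omega\}.
\end{equation}
Minimizers exist by the direct method. From now on, $c$ and $C$ denote positive constants that may change from line to line.

Since $2h_+^2=3h_++t$, we can rewrite the energy as
\begin{equation}\label{I}
I[Q]=\int_\Omega\frac12|\nabla Q|^2+\mu\Big[G(Q)+\frac{h_+-1}4(|Q|^2-1)^2\Big]\dd x,
\end{equation}
where
\begin{equation}\label{G}
G(Q):=\tfrac14\big(|Q|^2-2\sqrt6\tr Q^3+|Q|^4\big)\ge\tfrac14|Q|^2(1-|Q|)^2 .
\end{equation}
Here we used $\sqrt6\tr Q^3\le|Q|^3$, with equality exactly on the cone over $\Nn$. Thus $G$ vanishes precisely on $\Mm:=\Nn\cup\{0\}$.

Let $N=Q_b(n)\in\Nn$. Each $Z\in S_0$ splits orthogonally as $Z_0+Z_1+Z_2$, where $Z_0$ is parallel to $N$, $Z_1$ is tangent to $\Nn$ at $N$, and $Z_2n=0$. Taylor expansion gives
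\begin{equation}\label{hess}
G(N+Z)=\tfrac14|Z_0|^2+\tfrac94|Z_2|^2+O(|Z|^3).
\end{equation}
The zero of $G$ at the origin is also non-degenerate, so
\begin{equation}\label{dist}
G\ge c\dist^2(\cdot,\Mm)\ \text{ on }S_0,\qquad G\le C\dist^2(\cdot,\Mm)\ \text{ on }\{|Q|\le1\}.
\end{equation}

For maps on $S^2$, we write $\av{\cdot}$ for the mean value, $\|U\|^2:=\av{|U|^2}$, and $\nabla_T$, $\Delta_T$ for the gradient and Laplacian. We set
\[
\|U\|_1^2:=\|U\|^2+\|\nabla_TU\|^2,\qquad q(U):=\tfrac12\|\nabla_TU\|^2-3\|U\|^2 .
\]
For a map $U$ on $\Omega$, these quantities refer to $U(r\,\cdot)$ and are functions of $r$. We have $-\Delta_TQ_b=6Q_b$ and $|\nabla_TQ_b|^2=6$. Hence $q(Q_b+W)=q(W)$ and $I[Q_b]=12\pi(R-1)$.

We shall use three known facts.
\begin{itemize}
\item[(F1)] On a ball, every $W^{1,2}$ map into $\Nn$ has the form $Q=Q_b(n)$, with $n$ a $W^{1,2}$ map into $S^2$, and $|\nabla Q|^2=3|\nabla n|^2$~\cite{bz}.
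\item[(F2)] The map $\xh$ is the unique minimizer of the Dirichlet energy in $W^{1,2}(B_1;S^2)$ for its boundary values~\cite[Theorem~7.1]{bcl}.
\item[(F3)] Let $n$ be a locally minimizing harmonic map from $\Rr^3$ to $S^2$. Then $r^{-1}\int_{B_r}|\nabla n|^2$ is non-decreasing, and it is constant only if $n$ is $0$-homogeneous~\cite{su}. If its limit as $r\to0$ is positive, then every tangent map at $0$ is $O\xh$ for some $O\in O(3)$, and the limit is $8\pi$~\cite[Theorem~1.2]{bcl}.
\end{itemize}

\section{The Radial-Hedgehog Solution}\label{sec:RH}

The radially symmetric, that is $SO(3)$-equivariant, maps are those of the form $h(r)Q_b$. Following~\cite{crm}, we call $H=h(r)Q_b$ a \emph{radial-hedgehog} if its profile $h$ minimizes
\[
\frac{I[hQ_b]}{4\pi}=\int_1^R\frac{r^2}2h'^2+3h^2+\frac{\mu r^2}4\big[h^2(1-h)^2+(h_+-1)(1-h^2)^2\big]\dd r
\]
subject to $h(1)=h(R)=1$. With $\Ll v:=v''+2v'/r-6v/r^2$, such a profile satisfies
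\begin{equation}\label{ode}
\Ll h+g(h)h=0,\qquad 0<h\le1,\qquad h(1)=h(R)=1,
\end{equation}
where
\begin{equation}\label{g}
g(h):=\mu(1-h)\big(h_+(1+h)-\tfrac32\big)=\mu\big[(h_+-\tfrac32)(1-h^2)+\tfrac32h(1-h)\big].
\end{equation}
Indeed, comparison with $\min\{|h|,1\}$ gives $0\le h\le1$, and uniqueness for the Cauchy problem excludes zeros.

\begin{lemma}\label{lem:comp}
Let $h$ solve~\eqref{ode}. Let $v\le1$ be continuous on $[1,R]$ and smooth where it is positive. If $\Ll v+g(h)v>0$ at every point where $v>h$, then $v\le h$.
\end{lemma}

\begin{proof}
Otherwise $v/h$ has an interior maximum larger than $1$. At that point $\Ll v/v\le\Ll h/h=-g(h)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:h}
If $\mu\ge252$, then some solution of~\eqref{ode} satisfies
\begin{equation}\label{hbound}
1-h(r)\le\frac{42}{\mu h_+r^2}\qquad\text{for }1\le r\le R.
\end{equation}
If $h_+\ge3$, then every solution satisfies~\eqref{hbound}, for any $\mu>0$.
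\end{proposition}

\begin{proof}
Let $p:=21/(\mu h_+r^2)$ and $v:=(\max\{1-p,0\})^2$, so that $v\ge1-2p$. Where $p<1$ we have $1-v\ge p$, and therefore
\[
r^2\Big(\Ll v+\frac{\mu h_+}3(1-v)v\Big)\ge12p^2-4p-6v+7v=13p^2-6p+1>0 .
\]
By~\eqref{g}, the inequality $g(s)\ge\frac13\mu h_+(1-s)$ holds for $s\in[5/6,1]$, and for all $s\in[0,1]$ if $h_+\ge3$. If $\mu\ge252$, then $v\ge5/6$, so $v$ is a sub-solution. The constant $1$ is a super-solution, and there is a solution between them. If $h_+\ge3$, Lemma~\ref{lem:comp} gives $v\le h$ for every solution.
\end{proof}

\subsection{Energy Expansion}

The next identity is a frame-invariant form of the expansion in~\cite[Section~4]{crm}.

\begin{lemma}\label{lem:exp}
Let $h$ solve~\eqref{ode} and let $Q\in\mathcal A$. Put $U:=Q/h$ and $\epsilon:=|U|^2-1$. Then
\begin{equation}\label{exp}
\frac{I[Q]-I[hQ_b]}{4\pi}=\int_1^Rh^2\Big\{\frac{r^2}2\|\partial_rU\|^2+q(U)+\mu r^2h\Big\langle G(U)+\frac{h_+h-1}4\epsilon^2\Big\rangle\Big\}\dd r .
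\end{equation}
\end{lemma}

\begin{proof}
We have
\[
|\nabla Q|^2-|\nabla(hQ_b)|^2=h^2\big(|\nabla U|^2-6r^{-2}\big)+\nabla h\cdot\nabla(h\epsilon).
\]
Since $\epsilon=0$ on $\partial\Omega$, integration by parts and~\eqref{ode} show that the elastic energies differ by
\[
\frac12\int_\Omega h^2\Big(|\nabla U|^2-\frac6{r^2}|U|^2+g(h)\epsilon\Big)\dd x .
\]
With $T:=\sqrt6\tr U^3$, the bulk densities differ by
\[
\mu h^2\Big[\frac{3-2h_+}4\epsilon+\frac h2(1-T)+\frac{h_+h^2}4(\epsilon^2+2\epsilon)\Big].
\]
Adding $\frac12h^2g(h)\epsilon$ to this gives $\mu h^3[\frac12(1-T)+\frac34\epsilon+\frac14h_+h\epsilon^2]$. Finally, $\frac12(1-T)+\frac34\epsilon=G(U)-\frac14\epsilon^2$.
\end{proof}

\subsection{Loss of Local Stability}

The biaxial instability known for droplets~\cite{gm} persists on shells with a small hole.

\begin{proposition}\label{prop:unst}
For each $R_1>\exp(2\pi/\sqrt{15})$ there exist $\mu_1>0$ and $t_1\ge0$ such that the second variation of $I$ at any radial-hedgehog takes negative values whenever
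\[
t\ge t_1,\qquad \mu\le\mu_1,\qquad R\ge R_1\sqrt{\mu_1/\mu}.
\]
\end{proposition}

\begin{proof}
Fix a unit vector $e$ and let $Y:=e\otimes(e\times\xh)+(e\times\xh)\otimes e$. Then $Y\cdot Q_b=0$, and $\|\nabla_TY\|^2=2\|Y\|^2$ because $Y$ is linear in $\xh$. Insert $U=Q_b+s\,w(r)Y$ in~\eqref{exp}, with $w\in H_0^1(1,R)$. As $\epsilon=O(s^2)$, \eqref{hess} shows that the second derivative of the energy at $s=0$ is at most
\begin{equation}\label{second}
4\pi\|Y\|^2\int_1^Rh^2\Big(r^2w'^2-4w^2+\frac92\mu r^2w^2\Big)\dd r .
\end{equation}
Let $w_1:=r^{-1/2}\sin(\pi\log r/\log R_1)$ on $[1,R_1]$, extended by zero. Then
\[
\int r^2w_1'^2=\Big(\frac14+\frac{\pi^2}{\log^2R_1}\Big)\int w_1^2<4\int w_1^2 .
\]
So we can fix $\mu_1>0$ such that $F:=r^2w_1'^2-4w_1^2+\frac92\mu_1r^2w_1^2$ has negative integral. Take $\rho:=\sqrt{\mu_1/\mu}$ and $w:=w_1(\cdot/\rho)$. The integral in~\eqref{second} equals $\rho\int_1^{R_1}h^2(\rho r)F(r)\dd r$. By Proposition~\ref{prop:h}, $0\le1-h(\rho r)\le42/(\mu_1h_+)$ once $h_+\ge3$. The integral is therefore negative for $t\ge t_1$, with $t_1$ depending only on $R_1$ and $\mu_1$.
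\end{proof}

\section{On the Minimality of the Hedgehog when $R\le3$}\label{sec:thin}

In this section $R\le3$ and $t\ge0$, so $h_+\ge3/2$, and $H=hQ_b$ is a radial-hedgehog. The argument of~\cite{crm} requires $h\ge2/3$, which can fail in this range of $R$. We show that it fails only when the bulk potential is weak enough to be controlled by the Poincar\'e inequality. We measure its strength by
\[
g_0:=g(2/3)=\mu\big[\tfrac59(h_+-\tfrac32)+\tfrac13\big].
\]

\begin{lemma}\label{lem:thin}
We have $h\ge4/9$. If $g_0>5/3$, then $h\ge2/3$, and there is $r_0$ such that $h$ is non-increasing on $[1,r_0]$ and non-decreasing on $[r_0,R]$.
\end{lemma}

\begin{proof}
The convex function $v_1:=(r^2+9r^{-3})/10$ satisfies $\Ll v_1=0$ and $v_1\le1$ on $[1,3]$. Since $g>0$ on $(0,1)$, Lemma~\ref{lem:comp} and the arithmetic-geometric mean inequality give $h\ge v_1\ge(3/128)^{1/5}>4/9$.

Now let $g_0>5/3$. Put $z:=1/r\in[1/3,1]$ and $v:=1-\frac94z^2(1-z)$, so that $2/3\le v\le1$. Then
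\[
\Ll v+5(1-v)v=\tfrac34z^2\big[p(z)-(15z-7)v\big],\qquad p(z):=6z^2(3z-1).
\]
Both $p$ and $v$ are convex in $z$ on $[1/3,1]$. We check that the bracket is non-negative.
\begin{itemize}
\item For $z\le7/15$, this holds because $p\ge0$.
\item For $7/15\le z\le2/3$, we have $v\le3/4$. The tangent to $p$ at $3/5$ gives $p\ge12.24z-5.616\ge\frac34(15z-7)$.
\item For $z\ge2/3$, we have $v\le z$. The tangent at $2/3$ gives $p\ge16z-8$, so the bracket is at least $(15z-8)(1-z)\ge0$.
\end{itemize}
By~\eqref{g}, $g\ge g_0$ on $[4/9,2/3]$. By concavity, $g(s)\ge3g_0(1-s)$ on $[2/3,1]$. Hence $g(h)>5(1-v)$ wherever $h<v$, and Lemma~\ref{lem:comp} gives $h\ge v\ge2/3$.

If the last assertion failed, $h$ would have an interior local maximum $r_1$ and an interior local minimum $r_2>r_1$ with $h(r_2)<h(r_1)$. Equation~\eqref{ode} would give $r_1^2g(h(r_1))\ge6\ge r_2^2g(h(r_2))$. This is impossible, as $g$ is decreasing on $[2/3,1]$.
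\end{proof}

\begin{lemma}\label{lem:hardy}
If $g_0>5/3$, then $\int_1^Rh^2(r^2w'^2-6w^2)\dd r>0$ for all non-zero $w\in H^1_0(1,R)$.
\end{lemma}

\begin{proof}
Let $w$ solve $(r^2h^2w')'+6h^2w=0$ with $w(1)=0$, $w'(1)=1$. By Sturm's theory it suffices to show that $w$ has no zero in $(1,R]$. Suppose that $r_2$ is the first one. Use dots for derivatives in $\log r$, and set $y:=\dot w/w$, $z:=h^2y$ and $P(y):=y^2+y+6>0$. Then
\begin{equation}\label{riccati}
-\dot z=\frac{z^2}{h^2}+z+6h^2=h^2P(y),\qquad -\dot y=P(y)+2\frac{\dot h}hy .
\end{equation}
So $z$ decreases from $+\infty$ to $-\infty$. Let $T_+$ and $T_-$ be the lengths, in the variable $\log r$, of the intervals where $z>0$ and $z<0$.

The expression for $-\dot z$ is convex in $h^2\in[4/9,1]$. It is thus at most $P(z)$ for $|z|\le z_0:=\frac23\sqrt6$, and at most $\frac49P(\frac94z)$ for $|z|\ge z_0$. Using $\frac94z_0=6/z_0$ and the substitution $y\mapsto6/y$, we obtain
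\[
T_\pm\ge\int_0^{z_0}\frac{\dd y}{P(\pm y)}+\int_{6/z_0}^\infty\frac{\dd y}{P(\pm y)}=2\int_0^{z_0}\frac{\dd y}{P(\pm y)}=:a_\pm .
\]
By Lemma~\ref{lem:thin}, $\dot hy\le0$ throughout at least one of the two intervals. For that interval, the second equation in~\eqref{riccati} gives $T_\pm\ge b_\pm:=\int_0^\infty\dd y/P(\pm y)$. A primitive of $1/P$ is $\frac2{\sqrt{23}}\arctan\frac{2y+1}{\sqrt{23}}$, which yields
\[
a_+>0.434,\qquad a_->0.539,\qquad b_+>0.569,\qquad b_->0.740 .
\]
Therefore $\log r_2=T_++T_-\ge\min\{b_++a_-,\,a_++b_-\}>1.1>\log3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $Q\in\mathcal A$ with $Q\ne H$. Put $U:=Q/h$, $W:=U-Q_b$, $\varrho:=|U|$ and $u:=h_+h$. By~\eqref{G},
\[
4G(U)+(u-1)\epsilon^2\ge(\varrho-1)^2\big[u(\varrho+1)^2-2(\varrho+1)+1\big]\ge\Big(1-\frac1u\Big)(\varrho-1)^2 .
\]
Let $m:=\max\{\frac23-h,0\}$. Since $|\varrho-1|\le|W|$ and $h(1-1/u)\ge-m$, Lemma~\ref{lem:exp} gives
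\begin{equation}\label{thinbound}
I[Q]-I[H]\ge\frac12\int_\Omega h^2\Big(|\nabla W|^2-\frac6{r^2}|W|^2-\frac{\mu m}2|W|^2\Big)\dd x .
\end{equation}
If $g_0>5/3$, then $m=0$. The right-hand side is then positive by Lemma~\ref{lem:hardy}, applied along rays.

Suppose that $g_0\le5/3$. With $V:=hW$, integration by parts and~\eqref{ode} turn the right-hand side of~\eqref{thinbound} into
\[
\frac12\int_\Omega|\nabla V|^2-\big(g(h)+\tfrac12\mu m\big)|V|^2\dd x .
\]
For $4/9\le h\le1$ we have $1-h^2\le\frac{13}9\cdot\frac59$ and $\frac32h(1-h)+\frac12m\le\frac{13}9\cdot\frac13$. Hence
\[
g(h)+\frac{\mu m}2\le\frac{13}9g_0\le\frac{65}{27}<\frac{\pi^2}4\le\frac{\pi^2}{(R-1)^2}.
\]
The last number is the first Dirichlet eigenvalue of $\Omega$, so again $I[Q]>I[H]$.

The final assertion of the theorem is Proposition~\ref{prop:unst} with $\mu=\mu_1$.
\end{proof}

\section{Minimality of the Hedgehog for Large $\mu$}\label{sec:thick}

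We now prove Theorem~\ref{th:2}. The preparatory results involve only the potential $G$, which does not depend on $t$. This is why $\Lambda$ is universal.

\subsection{An Inequality on a Single Sphere}

For $Z\colon S^2\to S_0$, let $Z^\perp$ be the component of $Z$ normal to $\Nn$ at $Q_b$. Fields with $Z^\perp=0$ have the form
\[
Z_v:=\sqrt{3/2}\,(\xh\otimes v+v\otimes\xh),
\]
with $v$ tangent to $S^2$. Let $\Kk$ be the six-dimensional space of those $Z_v$ for which $v$ is a conformal vector field.

\begin{lemma}\label{lem:coerc}
There are $c_1,C_1>0$ such that $q(Z)+C_1\|Z^\perp\|^2\ge c_1\|Z\|_1^2$ for every $Z\in W^{1,2}(S^2;S_0)$ that is $L^2$-orthogonal to $\Kk$.
\end{lemma}

\begin{proof}
Let $D$ be the covariant derivative on $S^2$. Direct computation gives $|Z_v|^2=3|v|^2$ and $|\nabla_TZ_v|^2=3|Dv|^2+15|v|^2$. Bochner's formula reads $\av{2\det Dv}=\av{|v|^2}$. Hence, in an orthonormal frame,
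\[
q(Z_v)=\tfrac32\av{|Dv|^2-|v|^2}=\tfrac32\big\langle(D_1v_1-D_2v_2)^2+(D_1v_2+D_2v_1)^2\big\rangle .
\]
So $q(Z_v)\ge0$, with equality only if $Z_v\in\Kk$.

If the lemma fails, there are $Z_k\perp\Kk$ with $\|Z_k\|_1=1$ and $q(Z_k)+k\|Z_k^\perp\|^2<1/k$. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ to some $Z\perp\Kk$, with $Z^\perp=0$ and $q(Z)\le0$. Thus $Z=0$. But then $q(Z_k)=\frac12-\frac72\|Z_k\|^2\to\frac12$, a contradiction.
\end{proof}

In the next proof we remove the kernel $\Kk$ by a M\"obius transformation, as is usual in rigidity estimates for harmonic maps of degree one (see, e.g.,~\cite{bms}).

\begin{proposition}\label{prop:sphere}
There are universal constants $\delta\in(0,1)$ and $C_0$ with the following property. If $U\in W^{1,2}(S^2;S_0)$, $\|U-Q_b\|\le\delta$ and $\lambda\ge C_0$, then
\begin{align}
\tfrac12\|\nabla_TU\|^2+\lambda\av{G(U)}&\ge3-\frac{C_0}\lambda,\label{sph1}\\
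q(U)+\lambda\av{G(U)}-11\av{(|U|^2-1)^2}&\ge-\frac{C_0}\lambda\|U-Q_b\|^2.\label{sph2}
\end{align}
\end{proposition}

\begin{proof}
Write $d:=\|U-Q_b\|$, $\epsilon:=|U|^2-1$ and $\Gamma:=\av{G(U)}$. Let $\Pi$ be the $L^2$-projection onto $\Kk$. The map $\phi\mapsto\Pi(Q_b\circ\phi-Q_b)$, from the M\"obius group to $\Kk$, has the invertible differential $v\mapsto Z_v$ at the identity. For small $\delta$ there is thus a M\"obius map $\phi$, with $\|\phi-\mathrm{id}\|_{C^1}\le Cd$, such that
\[
N:=Q_b\circ\phi,\qquad Z:=U-N
\]
satisfy $Z\perp\Kk$ and $\|Z\|\le Cd$.

The Jacobian $J$ of $\phi$ satisfies $\av J=1$ and $|J-1|\le Cd$. By conformality, $-\Delta_TN=6JN$ and $|\nabla_TN|^2=6J$. Since $2N\cdot Z=\epsilon-|Z|^2$, we obtain
\begin{equation}\label{conf}
\tfrac12\|\nabla_TU\|^2=3+3\av{J\epsilon}+q(Z)-3\av{(J-1)|Z|^2}.
\end{equation}

We claim the pointwise bounds
\begin{equation}\label{point}
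\begin{gathered}
|\epsilon|\le C\big(G(U)^{1/2}+|Z|^4\big),\qquad \epsilon^2\le C\big(G(U)+|Z|^4\big),\\
|Z^\perp|^2\le C\big(G(U)+|Z|^4+d^2|Z|^2\big).
\end{gathered}
\end{equation}
Where $|Z|\ge1/2$, each left-hand side is at most $C|Z|^4$. Where $|Z|<1/2$, a nearest point $N'\in\Mm$ to $U$ lies in $\Nn$, and $|U-N'|\le CG(U)^{1/2}$ by~\eqref{dist}. This gives the bounds on $\epsilon$. Moreover $|N'-N|\le2|Z|$, so the component of $N'-N$ normal to $\Nn$ at $N$ is $O(|Z|^2)$. The normal projections at $N$ and at $Q_b$ differ by $O(d)$, and the third bound follows.

Ladyzhenskaya's inequality on $S^2$ gives $\av{|Z|^4}\le C\|Z\|^2\|Z\|_1^2\le Cd^2\|Z\|_1^2$. From \eqref{conf}, \eqref{point} and Lemma~\ref{lem:coerc} we deduce
\begin{gather*}
\tfrac12\|\nabla_TU\|^2\ge3+3\av{J\epsilon}+(c_1-Cd)\|Z\|_1^2-C\Gamma,\\
\av{|\epsilon|}\le C\Gamma^{1/2}+Cd^2\|Z\|_1^2,\qquad\av{\epsilon^2}\le C\Gamma+Cd^2\|Z\|_1^2 .
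\end{gather*}
For small $\delta$, the term $c_1\|Z\|_1^2$ absorbs all other multiples of $\|Z\|_1^2$. The left-hand side of~\eqref{sph1} is then at least $3+(\lambda-C)\Gamma-C\Gamma^{1/2}$.

Next, $q(U)=\frac12\|\nabla_TU\|^2-3-3\av\epsilon$ and $|\av{(J-1)\epsilon}|\le Cd\av{|\epsilon|}$. So the left-hand side of~\eqref{sph2} is at least $(\lambda-C)\Gamma-Cd\,\Gamma^{1/2}$. Minimizing both expressions over $\Gamma\ge0$ completes the proof.
\end{proof}

\subsection{The Energy Saved by a Defect Core}

For an open set $\omega\subset\Rr^3$, let
\[
E_\mu(Q;\omega):=\int_\omega\tfrac12|\nabla Q|^2+\mu G(Q)\dd x .
\]
A minimizer with $|Q|\le1$ is smooth in the interior and satisfies $|\Delta Q|\le C\mu$. Hence $|\nabla Q|\le C\sqrt\mu$ at distance at least $\mu^{-1/2}$ from the boundary. Since $G\ge0$, the Pohozaev identity shows that $r^{-1}E_\mu(Q;B_r(y))$ is non-decreasing in $r$ (cf.~\cite[Lemma~2]{mz}).

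The following compactness property is known for potentials that vanish only on $\Nn$~\cite{canevari}. We include a proof because $G$ also vanishes at $0$. The covering by small discs is that of~\cite{bbh}.

\begin{lemma}\label{lem:compact}
Let $\mu_k\to\infty$. Let $Q_k$ minimize $E_{\mu_k}$ on a fixed ball for its own boundary values, with $|Q_k|\le1$ and uniformly bounded energy. Then, along a subsequence, $Q_k\to Q_\infty$ in $W^{1,2}_{\rm loc}$ and $\mu_kG(Q_k)\to0$ in $L^1_{\rm loc}$. The limit is either $0$ or a locally minimizing harmonic map into $\Nn$.
\end{lemma}

\begin{proof}
We pass to subsequences freely and write $\xi_k:=\mu_k^{-1/2}$. The weak limit $Q_\infty$ takes values in $\Mm$. As $|Q_\infty|$ is a $W^{1,2}$ function with values in $\{0,1\}$, the limit lies in a single component $\Mm_0$ of $\Mm$. By Fatou's lemma we can choose a concentric ball $B$, of radius as close to the original one as we wish, such that the energies on $\Sigma:=\partial B$ are bounded and $Q_k\to Q_\infty$ in $L^2(\Sigma)$. Fix $\eta\in(0,1/2)$ such that the nearest-point projection onto $\Mm$ is smooth on the closed $\eta$-neighbourhood of $\Mm$.

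\emph{Step 1 (Projection on $\Sigma$).}
Consider a point of $\Sigma$ where $\dist(Q_k,\Mm)\ge\eta$. By the gradient bound, it is the centre of a disc of radius $c\xi_k$ on which $\mu_kG(Q_k)$ has integral at least $c$. All such points are therefore covered by boundedly many discs of radius $C\xi_k$. After merging discs at mutual distance $O(\xi_k)$, we may assume that the distances between centres, divided by $\xi_k$, tend to infinity.

The complement of the discs is connected. So $Q_k$ stays there within $\eta$ of one component of $\Mm$, which must be $\Mm_0$. On this complement, let $P_k$ be the projection of $Q_k$ onto $\Mm_0$.

For large $k$, the restriction of $P_k$ to the boundary of each disc is contractible. Otherwise every concentric circle of radius $\rho\in(C\xi_k,\ell_k\xi_k)$, for some $\ell_k\to\infty$, would carry energy at least $c/\rho$, and the energy on $\Sigma$ would be unbounded. After rescaling by $\xi_k$, these contractible loops are uniformly Lipschitz. By the Arzel\`a-Ascoli theorem they have uniformly Lipschitz fillings in $\Mm_0$.

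This defines maps $P_k\colon\Sigma\to\Mm_0$, bounded in $W^{1,2}$, with $\int_\Sigma|P_k-Q_k|^2\le C\xi_k^2$. By~\eqref{dist}, linear interpolation from $Q_k$ to $P_k$ across a layer of width $\xi_k$ has energy $O(\xi_k)$.

\emph{Step 2 (Comparison).}
We have $d_k:=\|P_k-Q_\infty\|_{L^2(\Sigma)}\to0$. Luckhaus's lemma~\cite{luckhaus}, \cite[Lemma~2.2.9]{lw} joins $P_k$ to $Q_\infty|_\Sigma$ across a layer of any small width $\sigma$. The joining map has Dirichlet energy at most $C(\sigma+d_k^2/\sigma)$, and its squared distance from $\Mm_0$ is at most $C(d_k/\sigma^2+d_k^2/\sigma^3)$. Let $\sigma\to0$ slowly and project onto $\Mm_0$. This gives an $\Mm_0$-valued layer of energy $o(1)$.

Let $P\in W^{1,2}(B;\Mm_0)$ equal $Q_\infty$ on $\Sigma$. Placing a slightly shrunk copy of $P$ inside the two layers gives a competitor for $Q_k$. Hence
\[
\limsup_kE_{\mu_k}(Q_k;B)\le\frac12\int_B|\nabla P|^2 .
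\]
By lower semicontinuity, $Q_\infty$ is minimizing in $B$. The choice $P=Q_\infty$ gives both convergence statements on $B$, and a diagonal argument concludes the proof.
\end{proof}

The blow-down argument below follows Millot and Pisante~\cite{mp} and Geng and Zarnescu~\cite{gz}. A related estimate of the same order, for the bulk energy of minimizers, is proved in~\cite{fww}.

\begin{proposition}\label{prop:core}
There is a universal constant $K\ge0$ such that
\[
E_\mu(Q;B_R)\ge12\pi R-K\mu^{-1/2}
\]
for all $\mu,R>0$ and all $Q\in W^{1,2}(B_R;S_0)$ with $Q=Q_b$ on $\partial B_R$.
\end{proposition}

\begin{proof}
By scaling we may take $\mu=1$. Suppose that there are radii $R_k$ and minimizers $Q_k$ with
\begin{equation}\label{contra}
E_1(Q_k;B_{R_k})-12\pi R_k\to-\infty .
\end{equation}
Then $R_k\to\infty$. Since $G$ increases along rays outside the unit ball of $S_0$, truncation shows that $|Q_k|\le1$. Extend $Q_k$ by $Q_b$ to $\Rr^3$.

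\emph{Step 1 (The largest scale).}
The maps $\hat Q_k:=Q_k(R_k\,\cdot)$ satisfy $E_{R_k^2}(\hat Q_k;B_1)\le12\pi$. Any weak limit is $\Mm$-valued and equals $Q_b$ outside $B_1$, so it is $\Nn$-valued. By (F1) and (F2), it is $Q_b$, whose energy on $B_1$ is exactly $12\pi$. Therefore
\begin{equation}\label{large}
\hat Q_k-Q_b\to0\ \text{ in }W^{1,2}(\Rr^3),\qquad R_k^2G(\hat Q_k)\to0\ \text{ in }L^1(\Rr^3).
\end{equation}

\emph{Step 2 (Choice of a centre).}
Let $\eta$ be as in the previous proof. We claim that for large $k$ there is $y_k\in B_{R_k/2}$ with $\dist(Q_k(y_k),\Nn)=\eta$.

If not, continuity and~\eqref{large} give $\dist(\hat Q_k,\Nn)<\eta$ on $B_{1/2}$ along a subsequence. The projections of $\hat Q_k$ onto $\Nn$ then lift to smooth maps $n_k\colon B_{1/2}\to S^2$, which have degree zero on every sphere. By~\eqref{large} and Fubini's theorem, a further subsequence converges to $\pm\xh$ strongly in $W^{1,2}(\partial B_s)$ for some $s<1/2$. This contradicts the continuity of the degree, and proves the claim.

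Let $\Theta_k(r):=r^{-1}E_1(Q_k;B_r(y_k))$. The gradient bound gives $\Theta_k(1)\ge c$. By monotonicity,
\begin{equation}\label{theta}
c\le\Theta_k(r)\le\frac{12\pi R_k}{R_k-|y_k|}\qquad\text{for }1\le r\le R_k-|y_k|.
\end{equation}
It follows that $y_k/R_k\to0$. Indeed, if a subsequence converged to $y\neq0$, then by~\eqref{large} we would have $\Theta_k(sR_k)\to s^{-1}\int_{B_s(y)}3|x|^{-2}\dd x$, which is less than $c$ for small $s$.

\emph{Step 3 (All large spheres are close to a hedgehog).}
We claim that there is $r_0\ge\sqrt{C_0}$ such that, for all large $k$ and all $r\ge r_0$,
\begin{equation}\label{close}
\min_{O\in O(3)}\|Q_k(y_k+r\,\cdot)-OQ_bO^T\|\le\delta .
\end{equation}
Otherwise~\eqref{close} fails along a subsequence, at radii $r_k\to\infty$. By the trace theorem, we reach a contradiction if a subsequence of $\tilde Q_k:=Q_k(y_k+r_k\,\cdot)$ converges in $W^{1,2}_{\rm loc}(\Rr^3)$ to some $OQ_bO^T$.

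If $r_k/R_k$ is bounded away from zero, then $y_k/r_k\to0$, and~\eqref{large} gives $\tilde Q_k\to Q_b$. If $r_k/R_k\to0$, then by~\eqref{theta} we can apply Lemma~\ref{lem:compact} on every ball, with $\mu_k=r_k^2$. The limit satisfies
\[
c\le\frac1s\int_{B_s}\frac12|\nabla Q_\infty|^2\le12\pi\qquad\text{for all }s>0 .
\]
It is thus a locally minimizing harmonic map into $\Nn$. By (F1) and (F3), the middle term is non-decreasing and tends to $12\pi$ as $s\to0$, so it is constant. Hence $Q_\infty$ is homogeneous and equals its tangent map $OQ_bO^T$. This proves~\eqref{close}.

\emph{Step 4 (Conclusion).}
The left-hand side of~\eqref{sph1} is invariant under $U\mapsto O^TUO$. We may therefore apply~\eqref{sph1}, with $\lambda=r^2$, on almost every sphere $\partial B_r(y_k)$ with $r\ge r_0$. For $\ell:=2R_k$ this gives
\[
E_1(Q_k;B_\ell(y_k))\ge4\pi\int_{r_0}^\ell\Big(3-\frac{C_0}{r^2}\Big)\dd r\ge12\pi\ell-C,
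\]
with $C$ independent of $k$. On the other hand,
\[
E_1(Q_k;B_\ell(y_k))=E_1(Q_k;B_{R_k})-12\pi R_k+\int_{B_\ell(y_k)}\frac3{|x|^2}\dd x .
\]
The last integral is largest when the ball is centred at $0$, where it equals $12\pi\ell$. This contradicts~\eqref{contra}.
\end{proof}

The bound survives if we discard an inner ball and impose no condition on its boundary. The proof uses the cone comparison behind the monotonicity formula of~\cite{su}, but it applies to arbitrary maps.

\begin{lemma}\label{lem:outer}
For every $Q\in\mathcal A$ and every $\rho\in[1,R]$,
\[
E_\mu\big(Q;\{\rho<|x|<R\}\big)\ge12\pi(R-\rho)-K\mu^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(\rho)$ be the left-hand side minus the right-hand side. It is absolutely continuous, and for almost every $\rho$ the energy density has integral $12\pi-\Phi'(\rho)$ over $\partial B_\rho$. The extension $x\mapsto Q(\rho\xh)$ then has energy at most $\rho(12\pi-\Phi'(\rho))$ in $B_\rho$. Proposition~\ref{prop:core}, applied to the extended map on $B_R$, gives $\Phi(\rho)-\rho\Phi'(\rho)\ge0$. So $\Phi(\rho)/\rho$ is non-increasing. Since $\Phi(R)\ge0$, we conclude that $\Phi\ge0$.
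\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Choose $\Lambda\ge\max\{252/\delta,\,4C_0\}$ so large that
\begin{equation}\label{Lambda}
\frac{4\pi C_0}\Lambda+\frac K{\sqrt\Lambda}<\frac{\pi\delta^2}2 .
\end{equation}
Let $\mu\ge\Lambda$ and let $Q$ be any minimizer of~\eqref{LG}. For $W\in W_0^{1,2}(\Omega;S_0)$, the function $r\mapsto\|W(r\,\cdot)\|$ is continuous, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
\|W(\rho\,\cdot)\|^2\le\int_1^\rho r^2\|\partial_rW\|^2\dd r .
\end{equation}

\emph{Step 1 ($\|Q-Q_b\|<\delta/2$ on every sphere).}
Otherwise, let $\rho$ be the first radius at which $\|Q-Q_b\|=\delta/2$. By~\eqref{I}, $I[Q]\ge E_\mu(Q;\Omega)$. For $r<\rho$ we use~\eqref{cs} for the radial derivative, and~\eqref{sph1} with $\lambda=\mu r^2$ for the other terms. For $r>\rho$ we use Lemma~\ref{lem:outer}. This gives
\[
I[Q]\ge4\pi\Big(\frac{\delta^2}8+3(\rho-1)-\frac{C_0}\mu\Big)+12\pi(R-\rho)-\frac K{\sqrt\mu}.
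\]
By~\eqref{Lambda}, the right-hand side exceeds $12\pi(R-1)=I[Q_b]$, contradicting minimality.

\emph{Step 2 ($Q$ is the hedgehog).}
Let $h$ be a solution of~\eqref{ode} satisfying~\eqref{hbound}, chosen independently of $Q$. Then $1-h\le\delta/6$. Put $U:=Q/h$ and $W:=U-Q_b$. By Step 1, $\|W\|\le\frac65(\frac\delta2+\frac\delta6)<\delta$ on every sphere. Moreover,
\[
\mu r^2h\,\frac{h_+h-1}4\ge-\frac{\mu r^2(1-h)}4\ge-11 .
\]
We can thus apply~\eqref{sph2}, with $\lambda=\mu r^2h\ge C_0$, in~\eqref{exp}. Using $5/6\le h\le1$ and then~\eqref{cs}, we find
\begin{align*}
0\ge\frac{I[Q]-I[hQ_b]}{4\pi}&\ge\int_1^R\frac{r^2}3\|\partial_rW\|^2-\frac{C_0}{\mu r^2}\|W\|^2\dd r\\
&\ge\Big(\frac13-\frac{C_0}\mu\Big)\int_1^Rr^2\|\partial_rW\|^2\dd r .
\end{align*}
As $\mu\ge4C_0$, this forces $W=0$. So $hQ_b$ is the only minimizer of~\eqref{LG}. In particular it is the only minimizer among radially symmetric maps, and hence it is the radial-hedgehog.
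\end{proof}

\section{The Symmetry Threshold for Large $t$}\label{sec:threshold}

Call a pair $(\mu,t)$ \emph{radial} if a radial-hedgehog minimizes~\eqref{LG} for an unbounded set of values of $R$. We show that this property persists, in a stronger form, when the temperature is lowered and $\mu$ is slightly increased.

The idea of transplanting the quotient $Q/h$ to a problem where minimality is already known is taken from~\cite{clwy,in}. Here we also change the radial variable, so that the indefinite terms $q(U)$ in the two problems agree exactly.

\begin{lemma}\label{lem:transfer}
Let $(\mu,t)$ be radial, with $h_+\ge3$, and set $\kappa:=84/(\mu h_+)$. If $\tilde t\ge t$ and $\tilde\mu>(1+2\kappa)^2\mu$, then for the parameters $(\tilde\mu,\tilde t)$ the radial-hedgehog is the unique minimizer on every shell.
\end{lemma}

\begin{proof}
Tildes refer to the problem with parameters $(\tilde\mu,\tilde t)$ and an arbitrary outer radius $\tilde R$. Its radial variable is called $s$, and $\tilde H=\tilde hQ_b$ is a hedgehog. Let $b:=\sqrt{\tilde\mu/\mu}>1+2\kappa$. Choose $R>1+\kappa+b(\tilde R-1)$ such that a hedgehog $H=hQ_b$ is a minimizer for $(\mu,t)$. By Proposition~\ref{prop:h},
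\[
1-h^2\le\frac\kappa{r^2},\qquad1-\tilde h^2\le\frac\kappa{b^2s^2}\le\frac18 .
\]
The relation $\int_1^{r(s)}h^2=b\int_1^s\tilde h^2$ therefore defines a diffeomorphism $s\mapsto r(s)$ from $[1,\tilde R]$ onto a subinterval of $[1,R]$. It satisfies $r-1-\kappa\le b(s-1)$, so
\begin{equation}\label{rs}
r(s)<bs-\kappa\le bs\,\tilde h(s)^2 .
\end{equation}

Given an admissible $\tilde Q=\tilde h\tilde U$, define $U(r(s)\xh):=\tilde U(s\xh)$, and $U:=Q_b$ for $r\ge r(\tilde R)$. Then $hU$ is admissible. Since $h^2\dd r=b\tilde h^2\dd s$, Lemma~\ref{lem:exp} gives
\[
0\le\frac{I[hU]-I[H]}{4\pi b}=\int_1^{\tilde R}\tilde h^2\Big\{\frac{r^2h^4}{2b^2\tilde h^4}\|\partial_s\tilde U\|^2+q(\tilde U)+\mu r^2h\Big\langle G(\tilde U)+\frac{h_+h-1}4\tilde\epsilon^2\Big\rangle\Big\}\dd s .
\]
We compare the coefficients with those in~\eqref{exp} for $\tilde I$. By~\eqref{rs} and $h,\tilde h\le1$,
\begin{gather*}
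\frac{r^2h^4}{b^2\tilde h^4}<s^2,\qquad\mu r^2h\le\tilde\mu s^2\tilde h,\\
\mu r^2h(h_+h-1)\le\tilde\mu s^2\tilde h^4(h_+-1)\le\tilde\mu s^2\tilde h(\tilde h_+\tilde h-1).
\end{gather*}
The last inequality holds because $\tilde h_+\ge h_+\ge3$ and
\[
h_+\tilde h-1-(h_+-1)\tilde h^3=(1-\tilde h)\big[(h_+-1)\tilde h(1+\tilde h)-1\big]\ge0 .
\]
All three coefficients multiply non-negative quantities. Hence $\tilde I[\tilde Q]\ge\tilde I[\tilde H]$. Equality forces $\partial_s\tilde U=0$, that is, $\tilde Q=\tilde H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Let $\mu_*(t)$ be the infimum of those $\mu$ for which $(\mu,t)$ is radial. Apply Proposition~\ref{prop:unst} with $R_1=6$. Together with Theorem~\ref{th:2}, it gives $\mu_1\le\mu_*(t)\le\Lambda$ for $t\ge t_1$. Define
\[
\Lambda_*:=\liminf_{t\to\infty}\mu_*(t)\in[\mu_1,\Lambda].
\]
For large $t$ we have $\mu_*(t)>\Lambda_*-\beta$, which is (ii).

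There are radial pairs $(\mu^{(j)},t^{(j)})$ with $\mu^{(j)}\to\Lambda_*$ and $t^{(j)}\to\infty$. The corresponding numbers $\kappa_j$ in Lemma~\ref{lem:transfer} tend to zero. Fix $j$ so large that $h_+(t^{(j)})\ge3$ and $(1+2\kappa_j)^2\mu^{(j)}<\Lambda_*+\beta$. The lemma then gives (i) for all $t\ge t^{(j)}$.
\end{proof}

\section{Conclusions}

On a thick shell, radial symmetry is governed by the size of the hole relative to the biaxial correlation length. If this ratio exceeds a universal constant, the hedgehog is the only minimizer, for every width and throughout the range $t\ge-1$. At low temperatures the transition is sharp: it occurs at $\bar L\sim\sqrt{t/2}/\Lambda_*$. For thin shells and $t\ge0$, no condition on the hole is needed, and the optimal bound on the ratio of the radii lies between $3$ and $\exp(2\pi/\sqrt{15})$.

We have not computed $\Lambda$ or $\Lambda_*$. The main obstacle is the constant $K$ in Proposition~\ref{prop:core}, which measures the energy saved by an optimal defect core. For the particular value $\bar L=1$, our results leave open the range $R>3$, $0\le t<2\Lambda^2-3\Lambda$. It would also be interesting to know whether the minimizers in Theorem~\ref{th:3}(ii) are axially symmetric, as in~\cite{dsz}.

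\end{document}
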